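# Periodic triangulations of ℤⁿ: their number and their flip graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(n)$ be the number of $\mathbb Z^n$-periodic triangulations with vertex set $\mathbb Z^n$, up to $\mathrm{GL}_n(\mathbb Z)$. We bound $N(n)$ explicitly and determine $\log N(n)$ up to a polynomial factor: $2^{(n-4)!}\le N(n)\le 2^{(n+1)!}$ for large $n$. We prove that periodic triangulations are not connected by flips in high dimension. We also settle the regularity and extensibility questions of Dutour Sikirić and Garber in every dimension.

## 1. Introduction

A *periodic triangulation* of $\mathbb Z^n$ is a face-to-face triangulation of $\mathbb R^n$ that has vertex set $\mathbb Z^n$ and is invariant under integer translations. We often identify a cell with its vertex set.

A triangulation is *regular* if there is $f:\mathbb Z^n\to\mathbb R$ such that $f>f_\sigma$ on $\mathbb Z^n\setminus\sigma$ for every $n$-simplex $\sigma$. Here $f_\sigma$ is the affine function that agrees with $f$ on the vertices of $\sigma$. The triangulation is *Delaunay* if $f$ can be taken to be a positive definite quadratic form.

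**Previous results.** Dutour Sikirić and Garber [DG] proved that $N(n)=1$ for $n\le3$, that $N(4)=4$, and that $N(5)\ge950$. The only non-Delaunay triangulation in dimension 4 is Alexeev's "red-triangular" one [A1, Example 5.13.1]. Baburin and Engel [BE] reported more than $5\cdot10^8$ Delaunay types in dimension 6. It is also shown in [DG] that non-regular periodic triangulations exist for $n\ge5$, and that partial periodic triangulations extend to full ones for $n\le4$.

Section 8 of [DG] asks the following questions.

- Is $N(n)$ finite?
- Are all periodic triangulations connected by flips?
- Is every regular one Delaunay, and is the red-triangular one regular?
- Does every partial periodic triangulation extend?

Periodic subdivisions index strata of a proper moduli space [A2, Theorem 5.9]. This offers an algebro-geometric route to finiteness alone, so I claim no priority for that qualitative statement. I know of no earlier estimate for the growth of $N(n)$, and of no answer to the other questions.

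**New results.**

**Theorem 1.** For $n\ge5$ we have $N(n)\le 8^{(n+1)!}$. As $n\to\infty$,
$$n!\,n^{-3-o(1)}\ \le\ \log_2N(n)\ \le\ O(n!\log n).$$
In particular, $2^{(n-4)!}\le N(n)\le2^{(n+1)!}$ for large $n$. The lower bound holds already for centrally symmetric triangulations.

**Theorem 2.** For every sufficiently large $n$, some periodic triangulation of $\mathbb Z^n$ cannot be joined by flips to any Delaunay triangulation. Thus the flip graph is disconnected, even modulo $\mathrm{GL}_n(\mathbb Z)$.

**Theorem 3.** (a) For every $n\ge4$ there is a regular periodic triangulation that is not Delaunay. The red-triangular triangulation is regular.

(b) There are at most $2^{O(n^22^n)}$ inequivalent regular periodic triangulations. Hence almost all periodic triangulations are non-regular.

**Theorem 4.** For every $n\ge5$ there is a partial periodic triangulation, consisting of the translates of two unimodular simplices, that extends to no periodic triangulation.

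By [DG], the ranges of $n$ in Theorems 3(a) and 4 are optimal. The value of $N(5)$ and flip connectivity in dimension 5 remain open.

**Credit for methods.** The lower bound uses a theorem of Alon and Vũ [AV] and Cayley configurations [HRS]. It also uses the idea of triangulating many cells independently, as in [NSW]. Theorem 2 builds on Santos's locally acyclic orientations without reversible edges [S], and on the idea of blocking flips with parallel copies, as in [L]. Monotone couplings on the circle are familiar from optimal transport [DSS].

## 2. Upper bounds

Let $\mathcal T$ be a periodic triangulation. By volume, it has at most $n!$ translation classes of $n$-simplices. Let $E$ be the set of vectors $v$ such that $[0,v]$ is an edge.

**Lemma 5.** We have $|E|<2^{n+1}$. Up to $\mathrm{GL}_n(\mathbb Z)$ there are at most $2^{3(n+1)2^n}$ possibilities for $E$. Any $n$ vectors of $E$ have determinant at most $3^{(2^n-1-n)/2}$ in absolute value.

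*Proof.* The midpoint of an edge is not a lattice point, and it lies on no other edge. Hence $E=\{\pm v_1,\dots,\pm v_m\}$, where the $v_i$ are nonzero and distinct modulo $2$. So $m\le2^n-1$.

The triangulation gives a cell structure on $\mathbb R^n/\mathbb Z^n$ with one vertex and $m$ edges. The $i$-th edge has class $v_i$ in $H_1(\mathbb R^n/\mathbb Z^n)=\mathbb Z^n$. By cellular homology, the map $\mathbb Z^m\to\mathbb Z^n$, $e_i\mapsto v_i$, is onto, and its kernel is generated by boundaries of triangles. These have the form $\pm e_i\pm e_j\pm e_k$ with $i,j,k$ distinct.

The kernel determines $E$ up to $\mathrm{GL}_n(\mathbb Z)$. It is saturated, so it is determined by any $m-n$ independent triangle boundaries. This leaves at most $\sum_{m<2^n}(2m)^{3m}\le2^{3(n+1)2^n}$ possibilities.

Suppose $v_1,\dots,v_n$ are independent. The group $\mathbb Z^n/\langle v_1,\dots,v_n\rangle$ has order $|\det(v_1,\dots,v_n)|$. It is the quotient of $\mathbb Z^{m-n}$ by vectors of length at most $\sqrt3$. By Hadamard's inequality its order is at most $3^{(m-n)/2}$. ∎

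### The upper bounds in Theorem 1

Fix $E$. Let $G$ be the graph on the classes of $n$-simplices, with one edge for each class of facets. It is connected and $(n+1)$-regular.

For $n\ge3$ the graph is simple (cf. [DG, Lemma 4.1]). Indeed, distinct faces of positive dimension of a simplex are never translates of each other, which excludes loops. If two facets of one simplex are translates of facets of another, then the two translations agree on the common ridge. So the two simplices are translates.

A connected set of $d$ vertices of $G$ can be encoded in $(n+1)(n+2d)$ bits, as follows. Specify a first simplex by $n$ vectors of $E$, and run a breadth-first search. For each simplex, $n+1$ bits mark the facets through which new classes are reached. For each new class, one vector of $E$ locates the new vertex relative to the lexicographically first vertex of that facet.

Encoding all of $G$ gives, for $n\ge5$,
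$$\log_2N(n)\le(n+1)(3\cdot2^n+n+2\,n!)\le3(n+1)!.$$

For large $n$ we encode only part of $G$ in this way. Select each vertex independently with probability $q=2\ln n/n$. A given vertex has fewer than two selected neighbours with probability at most $(1+(n+1)q)(1-q)^n\le q$. Adding all such vertices, we find a set of at most $2q\,n!$ vertices in which every outside vertex has two neighbours.

A dominating set in a connected graph can be made connected by at most tripling its size. So we obtain a connected set $D$ with the same property and $|D|\le6q\,n!$. Encoding $D$ takes $O(n!\log n)$ bits. Call the simplices in these classes *known*.

Every other simplex $\sigma$ shares two facets $F,F'$ with known simplices. Record the class of the known simplex across $F$, together with its facet $F$ and its ridge $F\cap F'$. This record determines $\sigma$ up to translation. To recover it, rotate about the ridge, starting at $F$ and moving away from that known simplex. The next facet of a known simplex that we meet is $F'$, and $\sigma=\operatorname{conv}(F\cup F')$.

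The records form a subset of size at most $n!$ in a set of size at most $(n+1)^2n!$. There are at most $(e(n+1)^2)^{n!}$ such subsets. Hence $\log_2N(n)=O(n!\log n)$. ∎

### Proof of Theorem 3(b)

Fix $E$ and normalise $f(0)=0$. The $n$-simplices at $0$ are exactly the lower facets through $0$ of the set $E\cup\{0\}$ lifted by $f$. So $\mathcal T$ is determined by the signs of at most $J=|E|^{n+1}$ linear forms in the $|E|$ variables $f(v)$. There are at most $(2J+1)^{|E|}=2^{O(n^22^n)}$ sign vectors. Now apply Lemma 5. The last assertion follows by comparison with the lower bound in Theorem 1. ∎

### Proof of Theorem 4

We use the pairs of [DG, Theorem 6.1]. Put $\Delta=\operatorname{conv}(0,e_1,\dots,e_{n-1})$ and $w=e_1+e_2+e_3+ke_4$. Let
$$S=\operatorname{conv}(\Delta,-e_n),\qquad T=\operatorname{conv}(\Delta,w+e_n).$$
Distinct integer translates of a unimodular simplex meet in at most a common vertex.

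Suppose $T$ meets $S+u+e_n$, where $u\in\mathbb Z^{n-1}$, at a height $t\in(0,1)$. Then $u=(1-t)x+t(w-y)$ with $x,y\in\Delta$. For each $i\le3$, integrality of $u_i$ forces $x_i=1$ or $y_i=1$. This is impossible, since each of $x,y$ has at most one coordinate equal to $1$. At integer heights, all slices are lattice points or translates of $\Delta$. So the translates of $S$ and $T$ form a partial triangulation.

The edge vectors $e_i$ $(i\ne4)$ and $w+e_n$ have determinant $\pm k$. By Lemma 5 there is no extension if $k>3^{(2^n-1-n)/2}$. ∎

## 3. The lower bound

A *circuit* is a minimal affinely dependent set. A *Delaunay circuit* in $\mathbb Z^b$ is a circuit of $b+2$ points that is a cell of some Delaunay subdivision of $\mathbb Z^b$. Its *weight* is the sum of the positive coefficients in its primitive integer affine relation.

We first construct one Delaunay circuit of large weight in a small dimension. From it we obtain nearly $n!$ classes of Delaunay circuits in a single subdivision of $\mathbb Z^n$.

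### 3.1 Witnesses

Let $Q$ be positive definite. A *witness* for $Q$ is a function $F=Q+(\text{affine})$ that is nonnegative on the lattice. The faces of the Delaunay subdivision of $Q$ are the nonempty lattice zero sets of witnesses. For each witness there is $c>0$ such that
$$F(x)\ge c(1+|x|^2)\quad\text{at all lattice points with }F(x)\ne0.\tag{1}$$

On $\mathbb Z^d$ put $z_0=0$. For positive symmetric weights $w_{ij}$, let
$$Q_w(z)=\sum_{0\le i<j\le d}w_{ij}(z_i-z_j)^2.$$
Given a linear order $\prec$ on $\{1,\dots,d\}$, place $0$ last and set
$$F_\prec(z)=\sum_{i\prec j}w_{ij}(z_i-z_j)(z_i-z_j-1)=Q_w(z)-\ell_\prec(z).\tag{2}$$
This is a witness. Its zero set $S_\prec$ consists of the indicator vectors of the initial segments of $\{1,\dots,d\}$ in this order. These simplices and their translates form the *Freudenthal triangulation*. In particular, every chain of $0/1$ vectors is a Delaunay face for $Q_w$.

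**Lemma 6.** Let $Z\subset\mathbb Z^b$ be a Delaunay cell. Let $G_1,\dots,G_K$ be quadratic polynomials on $\mathbb R^b\times\mathbb R^a$ that are nonnegative on $Z\times\mathbb Z^a$. Suppose they have the same quadratic part, and that it is positive definite on $0\times\mathbb R^a$. Then their zero sets in $Z\times\mathbb Z^a$ are faces of one Delaunay subdivision of $\mathbb Z^{b+a}$.

*Proof.* Let $F$ be a witness with zero set $Z$. We have $G_i(v,x)\ge-C(1+|v|^2)$ for some $C$. By (1), for large $M$ every $G_i(v,x)+MF(v)$ is positive at lattice points with $v\notin Z$. For large $M$ the common quadratic part of these functions is also positive definite. ∎

### 3.2 One heavy circuit

Let $\chi(s)$ be the largest absolute value of an entry of the inverse of an invertible $s\times s$ matrix with $0/1$ entries. Alon and Vũ [AV] proved that $\chi(s)=s^{(1/2+o(1))s}$.

**Lemma 7.** If $\chi(s)>1$ and $r\ge1$, there is a Delaunay circuit of weight at least $\chi(s)^r$ in some dimension $b\le(r+1)(s+1)-2$.

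*Proof.* Express a suitable unit vector in terms of the columns of an extremal matrix. Discard the columns with zero coefficient. Then project to a set of coordinates on which the remaining columns form a basis. This gives $t\le s$ and nonzero vectors $g_0,\dots,g_t\in\{0,1\}^t$ whose only linear relation, up to scaling, is
$$g_0+\rho g_1+\sum_{i=2}^t\gamma_ig_i=0,\qquad|\rho|=\chi(s),\quad\gamma_i\ne0.$$

Let $g_i^{(j)}$ be the copy of $g_i$ in the $j$-th factor of $(\mathbb Z^t)^r$. Interpret it as $0$ for $j=0$ and $j=r+1$. Consider the following $k=r+t$ chains of $0/1$ vectors:

- $\{0,h_j\}$, where $h_j=g_1^{(j)}+g_0^{(j+1)}$, for $0\le j\le r$;
- $\{0,\ g_i^{(1)},\ g_i^{(1)}+g_i^{(2)},\ \dots,\ g_i^{(1)}+\dots+g_i^{(r)}\}$, for $2\le i\le t$.

Together they have $rt+1$ steps. Looking at one factor at a time shows that these steps satisfy exactly one linear relation. It has coefficient $\rho^j$ on $h_j$ and coefficient $\gamma_i\rho^{j-1}$ on $g_i^{(j)}$.

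Call the chains $C_1,\dots,C_k$, and choose witnesses $Q+L_i$ for them with a common $Q$. Take a Delaunay simplex $\{v_1,\dots,v_k\}\subset\mathbb Z^{k-1}$, with barycentric coordinates $\beta_i$. Apply Lemma 6 to $Q(x)+\sum_i\beta_i(v)L_i(x)$. It shows that $Z=\bigcup_i\{v_i\}\times C_i$ is a Delaunay face. This face has $b+2$ points in $\mathbb Z^b$, where $b=k-1+rt$.

An affine relation of $Z$ has coefficient sum zero on each chain. Such relations therefore correspond to linear relations among the steps. Step coefficients $c_1,\dots,c_m$ along a chain give vertex coefficients $-c_1,\,c_1-c_2,\,\dots,\,c_m$. Since $|\rho|>1$, none of these vanishes, so $Z$ is a circuit. Two of its coefficients have ratio $\rho^r$, which gives the bound on the weight. ∎

### 3.3 Many circuits

**Proposition 8.** Let $b<n$, and suppose $\mathbb Z^b$ has a Delaunay circuit $Z$ of weight $R\ge n+1$. Then some Delaunay subdivision of $\mathbb Z^n$ has at least
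$$\frac{2\,n!}{3(n+1)\,(b+1)!}$$
translation classes of $n$-dimensional cells that are circuits.

*Proof.* The cells will be projections of Freudenthal simplices from dimension $n+1$.

*The projection.* Write $Z=\{v_0=0,v_1,\dots,v_{b+1}\}$. Let $(\lambda_i)$ be its primitive relation, ordered with the negative coefficients first. Put $\nu_j=\sum_{i\ge j}\lambda_i$ for $0\le j\le b+1$. Then $\nu_0=0$, some $\nu_t$ equals $R$, and the other $b$ values lie strictly between $0$ and $R$.

Call the $a=n-b$ indices $b+2,\dots,n+1$ *free*. Since $R\ge n+1$, we can give them distinct integer values $\nu_i\in(0,R)$ that differ from all the earlier values. Write
$$\nu=(\nu_1,\dots,\nu_{n+1})=(\nu',\nu'')\in\mathbb Z^{b+1}\times\mathbb Z^a.$$

Let $\hat v_i=e_1+\dots+e_i$ and $\hat Z=\{\hat v_0,\dots,\hat v_{b+1}\}\subset\mathbb Z^{b+1}$. The linear map $p_0:\hat v_i\mapsto v_i$ has kernel $\mathbb R\nu'$. Since $\nu'$ is primitive, some integer linear form $\psi$ has $\psi(\nu')=1$. Define
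$$p:\mathbb R^{b+1}\times\mathbb R^a\to\mathbb R^n,\qquad p(y,x)=(p_0y,\ x-\psi(y)\nu'').$$
This map has kernel $\mathbb R\nu$. It takes $\hat Z\times\mathbb Z^a$ bijectively onto $Z\times\mathbb Z^a$.

*The circuits.* Consider the $(n+1)!/(b+1)!$ orders on $\{1,\dots,n+1\}$ with $1\prec2\prec\dots\prec b+1$. For each of them $S_\prec\subset\hat Z\times\mathbb Z^a$.

The set $p(S_\prec)$ has a unique affine relation. Its coefficients are the differences $\nu_i-\nu_j$ for cyclically consecutive indices $i,j$ in the order, with $0$ included. If neither index is free, this difference is one of the $\lambda$'s. Otherwise it is nonzero by construction. So $p(S_\prec)$ is an $n$-dimensional circuit.

These circuits lie in distinct translation classes. Each projects onto $Z$, so a translation between two of them lies in $0\times\mathbb Z^a$. It therefore lifts to a translation between the simplices $S_\prec$, and no two of those are translates.

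*A common quadratic form.* For a free index $i$, let $u_i$ and $l_i$ count the indices $j\in\{0,\dots,n+1\}$ with $\nu_j>\nu_i$ and with $\nu_j<\nu_i$, respectively. Define symmetric integers $m_{ij}$ by $m_{i0}=1+u_i$ and $m_{it}=1+l_i$ for free $i$, and $m_{ij}=1$ for all other pairs. Put $w_{ij}=m_{ij}/|\nu_i-\nu_j|$, or $w_{ij}=1$ if $\nu_i=\nu_j$.

Let $B$ be the bilinear form of $Q_w$. For free $i$,
$$B(e_i,\nu)=\sum_jw_{ij}(\nu_i-\nu_j)=(l_i+u_i)-(u_i+l_i)=0.$$
So for $z=(y,x)$, the value $B(z,\nu)$ depends only on $y$.

The number $\ell_\prec(\nu)$ from (2) is a signed sum of the $m_{ij}$ with $\nu_i\ne\nu_j$. It therefore takes at most
$$1+\tbinom{n+2}2+a(n+1)\le\tfrac32(n+1)^2$$
values. Keep only the orders that give the most frequent value $c$. Their number is at least the bound claimed. For these orders,
$$F_\prec(z)=F_\prec\Big(z-\frac{B(z,\nu)}{Q_w(\nu)}\nu\Big)+h(y),\qquad h(y)=\frac{B(z,\nu)^2-cB(z,\nu)}{Q_w(\nu)}.$$
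The first term is a quadratic polynomial in $p(z)$. Its quadratic part does not depend on $\prec$, and neither does $h$.

Every function on $Z$ is the restriction of a quadratic polynomial. Indeed, a product of two affine functions can be made to vanish at all points of $Z$ except a prescribed one. Choose a quadratic polynomial $\bar h$ with $\bar h(v_i)=h(\hat v_i)$, and replace $h(y)$ by $\bar h(p_0y)$.

We obtain polynomials $G_\prec$ on $\mathbb R^n$, with a common quadratic part, such that $G_\prec\circ p=F_\prec$ on $\hat Z\times\mathbb R^a$. They satisfy the hypotheses of Lemma 6, and their zero sets in $Z\times\mathbb Z^a$ are the circuits $p(S_\prec)$. ∎

### 3.4 Completion of the proof of Theorem 1

Fix $r$, and take the least $s$ with $\chi(s)^r\ge n+1$. Then $s\log s=(2/r+o(1))\log n$. The circuit of Lemma 7 therefore has $b<n$ and $(b+1)!\le n^{2+2/r+o(1)}$. Proposition 8 gives a Delaunay subdivision with $K\ge n!\,n^{-3-2/r-o(1)}$ classes of $n$-dimensional circuit cells.

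Refine it to a Delaunay triangulation by perturbing the form. This triangulation is centrally symmetric. Each circuit cell $P$ has two triangulations, and they agree on its boundary. So the triangulations of the $K$ classes can be chosen independently.

For $n\ge3$ the cell $P$ has $n+2<2n$ vertices, so $-P$ is not a translate of $P$. Making symmetric choices on $P$ and $-P$ gives at least $2^{K/2}$ centrally symmetric periodic triangulations.

All their edge vectors lie in one set of size at most $2^{n+1}+(n+2)^2n!$. An equivalence is determined by the images of $n$ independent edge vectors. So each of these triangulations is equivalent to at most $2^{O(n^2\log n)}$ of the others. Since $r$ is arbitrary, the lower bound follows. ∎

## 4. A disconnected flip graph

We recall the flips of [DG, Section 7]. Let $Z=Z_-\sqcup Z_+$ be a circuit, split according to the signs in its relation. The relative interiors of $\operatorname{conv}Z_-$ and $\operatorname{conv}Z_+$ meet.

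Suppose $Z_-$ is a face whose link is a join $\partial Z_+*L$. The *flip* replaces $Z_-*\partial Z_+*L$ by $\partial Z_-*Z_+*L$, and does the same for all translates. The vertex set is fixed, so $|Z_\pm|\ge2$. We use three facts.

- $Z_+$ is a minimal non-face before the flip.
- Every vertex of $Z_-$ or $L$ is adjacent to every vertex of $Z_+$.
- A removed edge is a translate of $Z_-$, and an added edge is a translate of $Z_+$.

We will build a triangulation that projects onto a Freudenthal triangulation. A special set of its edges will stop flips from destroying the projection. The same edges will also protect one another.

### 4.1 A gadget

Let $D=\{1,2,4,8\}\subset\mathbb Z/15$. Let $\Gamma$ be the graph on $\mathbb Z/15$ with an arc $u\to v$ whenever $v-u\in D$. It has no directed cycle of length at most 3. Adjacent vertices differ modulo 3.

Consider the maps $\eta:\mathbb Z/15\to\mathbb Z$ with $\eta(v)\equiv v\pmod3$ and with $|\eta(u)-\eta(v)|\le2$ on edges. Let $H$ be the finite set of these maps, taken modulo adding constant multiples of 3. Let $W\subset\mathbb Z^H$ be the saturated lattice of all integer-valued functions of the form
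$$\lambda(\eta)=t+\tfrac13\sum_vx_v\eta(v),\qquad t,x_v\in\mathbb R,\quad\sum_vx_v=0.$$
For adjacent $u,v$, let $\lambda_{uv}$ be the indicator function of $\eta(v)>\eta(u)$. It lies in $W$, with $x=e_v-e_u$, and $\lambda_{uv}-\mathbf 1=-\lambda_{vu}$.

Put $A=\{\pm\lambda_{uv}\}$ and $U=W\cap\{0,1\}^H$. Define an odd sign function $o$ on $A\cup\{\pm\mathbf 1\}$ as follows. Set $o(\mathbf 1)=1$, and set $o(\lambda_{uv})=1$ if $u\to v$ and $-1$ if $v\to u$.

**Lemma 9.**

(a) $U$ consists of $0$, $\mathbf 1$ and the $\lambda_{uv}$.

(b) No three positive elements sum to zero.

(c) For each $\lambda\in U$ and each sign $\varepsilon$, there is $\mu\in A$ with $o(\mu)=\varepsilon$ and $\lambda+\mu\in U\cap A$. It can be chosen so that $o(\lambda+\mu)=o(\lambda)$ if $\lambda\in A$, and $o(\lambda+\mu)=\varepsilon$ otherwise.

*Proof.* (a) For each $j$, every map with the correct residues and with values in $[j,j+3]$ belongs to $H$. In these maps, the vertices congruent to $j$ choose freely between $j$ and $j+3$. So if $\lambda\in U$, then $x$ has at most one nonzero entry in each residue class, and that entry is $\pm1$. Hence $x=0$, or $x=\pm(e_v-e_u)$ with $u\equiv j$ and $v\equiv j+1$ for some $j$.

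In the second case $\eta(v)-\eta(u)$ takes the values $1$ and $-2$. If $u,v$ are not adjacent, it also takes the value $4$. To see this, put $\eta(u)=j$ and $\eta(v)=j+4$, and take all other values in $[j+1,j+3]$. So $u,v$ must be adjacent.

(b) Comparing the vectors $x$, such a relation would give a directed cycle of length 2 or 3.

(c) If $\lambda\in\{0,\mathbf 1\}$, let $\lambda+\mu$ be any $\lambda_{uv}$ of sign $\varepsilon$.

If $\lambda=\lambda_{uv}$ with $v=u+d$, take $\mu=\lambda_{uw}-\lambda_{uv}$, where $w=u+2d$ or $w=u+8d$. Since $2D=D$, we have $o(\lambda_{uw})=o(\lambda)$. The function $\mu$ differs from $\lambda_{vw}$ by a constant and has values in $[-1,1]$. So $\mu$ is $\lambda_{vw}$ or $-\lambda_{vu'}$ with $(v,u')$ replaced by $(w,v)$; that is, $\mu\in\{\lambda_{vw},\lambda_{vw}-\mathbf 1\}\subset A$. Finally, $w-v$ is $d$ or $-8d$, which gives both signs. ∎

### 4.2 The lattice

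Let $I=I_0\sqcup I_1\sqcup\dots\sqcup I_k$, where $|I_0|\ge3$ and each other $I_g$ is a copy of $H\times\{1,2,3\}$. The *blocks* of $I$ are $I_0$ and the triples $\{\eta\}\times\{1,2,3\}$.

Let $X=\mathbb Z^I/\mathbb Z\mathbf 1$. Call a vector of $X$ *short* if it has a $0/1$ representative. The Freudenthal triangulation of $X$ is unimodular, and its faces are the sets whose differences are all short.

Place a copy $W_g$ of $W$ on $I_g$ by repeating each coordinate three times. Let $U_g,A_g\subset W_g$ be the copies of $U,A$. The sublattice $\Lambda=\bigoplus_gW_g\subset X$ is saturated.

The components of a nonzero short $\lambda\in\Lambda$ lie in $\pm U_g$. Let $g(\lambda)$ be the index of its first nonzero component, and let $o(\lambda)$ be the sign of that component.

Choose a homomorphism $\theta:X\to\mathbb R/\mathbb Z$ with kernel $\Lambda$ and with $\theta(e_i)\in(0,\frac12)$ for all $i$. To find one, start with $e_i\mapsto1/|B|$ for $i$ in the block $B$, and perturb it generically on $X/\Lambda$. Put
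$$\tilde X=\{(x,s)\in X\times\mathbb R:\ s\equiv\theta(x)\bmod 1\}.$$
This is a free abelian group of rank $|I|$. Write its elements as $\alpha=(\bar\alpha,s(\alpha))$. Let $\omega=(0,1)$, and let $\tilde e_i$ be the lift of $e_i$ with $0<s<\frac12$. We identify $\Lambda$ with $\ker s$.

We use two such structures, and mark the second with primes. Given a large $n$, take
$$k=\lceil2\log_2n\rceil,\qquad|I_0|=3,\qquad k'=|I|^2(4|I|+1)^2.$$
Since $k'=O(\log^4n)$, we can choose $|I'_0|\ge3$ so that
$$M=(\tilde X\oplus\tilde X')/\mathbb Z(\omega,\omega')$$
has rank $|I|+|I'|-1=n$. Define $\pi:M\to X'$ by $\pi(\alpha,\beta)=\bar\beta$. Its kernel is $\tilde X\oplus0$, which we identify with $\tilde X$.

We need two families of real-valued homomorphisms.

**(Q)** There are $q_1,\dots,q_k$ on $\tilde X'$, each with kernel $\Lambda'$, such that any two distinct $\tilde e_i,\tilde e_j$ $(i,j\in I')$ have opposite signs under some $q_g$.

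To find them, give the $e_i$ independent Gaussian values and subtract the mean on each block. Any two values have nonpositive correlation, so they have opposite signs with probability at least $\frac12$. Since $\binom{|I'|}2<2^k$, some $k$ such functions separate all pairs. Pull them back to $\tilde X'$ and perturb them generically on $\tilde X'/\Lambda'$.

**(X)** There are injective $\xi_1,\dots,\xi_{k'}$ on $\tilde X$ with the following property. If $a,b\in\tilde X$ are linearly independent, $\bar a,\bar b$ are short and $|s(a)|,|s(b)|\le1$, then $a,b$ have opposite signs under some $\xi_g$.

To find them, use the basis consisting of $\omega$ and all but one of the $\tilde e_i$. The coordinates of $a$ and $b$ are at most $|I|$ in absolute value. On two suitable coordinates, the form $\det(\,\cdot\,,a+b)$ separates $a$ from $b$. There are at most $k'$ forms of this kind. Perturb them to be injective.

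### 4.3 The triangulation

Call $(\alpha,\beta)\in M$ *admissible* if the following four conditions hold.

- **(E0)** $\bar\alpha$ and $\bar\beta$ are short.
- **(E1)** No integer lies strictly between $s(\alpha)$ and $s(\beta)$.
- **(E2)** If $\bar\alpha\in\Lambda\setminus0$, then $o(\alpha)\,q_{g(\alpha)}(\beta)\ge0$ for the representative with $s(\alpha)=0$.
- **(E3)** If $\bar\beta\in\Lambda'\setminus0$, then $o(\beta)\,\xi_{g(\beta)}(\alpha)\ge0$ for the representative with $s(\beta)=0$.

The admissible vectors form a finite set that is closed under negation. A *clique* is a subset of $M$ whose differences are all admissible.

**Lemma 10.** The cliques are the faces of a periodic triangulation $\mathcal T_0$ of $M$. Every point of $\frac12M$ is a vertex or the midpoint of an edge.

*Proof.* For the first statement, it suffices to show that each point $p\in M\otimes\mathbb R$ is the mean of exactly one probability distribution supported on a clique. Write $(x,y)$ for a random point with such a distribution. The maps $\bar x$, $\bar y$ and $s(y)-s(x)$ give linear coordinates on $M\otimes\mathbb R$. We determine the distribution in four steps, each of which has exactly one solution.

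*Step 0.* Condition (E0) says that $\bar x$ and $\bar y$ are supported on Freudenthal simplices. So their distributions are determined by $p$.

*Step 1.* Choose nondecreasing step functions $F,G:\mathbb R\to\mathbb R$ that commute with adding 1 and that push Lebesgue measure on $\mathbb R/\mathbb Z$ to the distributions of $\theta(\bar x)$ and $\theta'(\bar y)$.

Lift the distribution of $(s(x),s(y))\in\mathbb R^2/\mathbb Z(1,1)$ periodically to $\mathbb R^2$. Condition (E1) says that the support of the lift is a chain in the coordinatewise order. Listing its atoms in increasing order shows that the possible distributions are those of $(F(r),G(r+c))$, where $r$ is uniform in $[0,1)$ and $c\in\mathbb R$.

The mean of $s(y)-s(x)$ is then $c$ plus a constant, so $p$ determines $c$. This fixes the distribution of $(x+\Lambda,\,y+\Lambda')$.

*Step 2.* Condition on the value of $\theta(\bar x)$, and use representatives with a fixed $s(x)$. We know the conditional distributions of $x$ and of $y+\Lambda'$, and must couple them subject to (E2).

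By Lemma 9(b), the signs of the $g$-th components of differences define a total preorder on the values of $x$. The function $q_g$ totally orders the values of $y+\Lambda'$. Two distributions on finite totally ordered sets have exactly one monotone coupling.

Condition (E2) says precisely the following. The classes of the first preorder are coupled monotonically with the order $q_1$. Within each class, the classes of the second preorder are coupled monotonically with $q_2$, and so on. This gives a unique distribution of $(x,\,y+\Lambda')$.

*Step 3.* Condition on $\theta'(\bar y)$, and use representatives with a fixed $s(y)$. The same argument, with the orders $\xi_g$ on the values of $x$, gives a unique distribution of $(x,y)$ satisfying (E3).

For the second statement, let $p\in\frac12M$. The masses in Step 0 lie in $\frac12\mathbb Z$, so we may take the jumps of $F$ and $G$ in $\frac12\mathbb Z$. For $c\in\frac12\mathbb Z$, all masses in Steps 1–3 lie in $\frac12\mathbb Z$. The resulting means lie in $\frac12M$, and their last coordinates are spaced by $\frac12$. So they exhaust the points of $\frac12M$ with the same first two coordinates as $p$, and $p$ is one of them. ∎

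**Lemma 11.** Let $i\ne j$ in $I'$, and let $[0,e]$ be an edge of $\mathcal T_0$ with $\pi(e)=e_i+e_j$. Then its link has at least two vertices over $e_i$.

*Proof.* Write $e=(\alpha,\tilde e_i+\tilde e_j)$. By (E1), $0\le s(\alpha)\le1$. We need two values of $\gamma$ for which both $(\gamma,\tilde e_i)$ and $(\alpha-\gamma,\tilde e_j)$ are admissible. Condition (E3) is vacuous for these vectors.

If $0<s(\alpha)<1$, take $\gamma=0$ and $\gamma=\alpha$.

If $s(\alpha)=1$, then $\bar\alpha=\mathbf 1_S$ for a nonempty union $S$ of blocks. Take $\gamma=\tilde e_l$ for $l\in S$.

If $\alpha=0$, use (Q) to choose $g$ with $q_g(\tilde e_i)q_g(\tilde e_j)<0$. Take $\gamma=0$, and any $\gamma\in A_g$ with the same sign as $q_g(\tilde e_i)$.

Finally let $\alpha\in\Lambda\setminus0$, and put $g=g(\alpha)$. Apply Lemma 9(c) to the $g$-th component of $\alpha$ or of $-\alpha$. This gives $\mu\in A_g$ such that $\alpha+\mu$ is short, $g(\alpha+\mu)=g$, and $o(\alpha+\mu)=o(\mu)=o(\alpha)$. By (E2), at least one of the nonzero numbers $o(\alpha)q_g(\tilde e_i)$ and $o(\alpha)q_g(\tilde e_j)$ is positive.

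- If both are positive, take $\gamma=0$ and $\gamma=\alpha$.
- If only the first is positive, take $\gamma=\alpha$ and $\gamma=\alpha+\mu$.
- If only the second is positive, take $\gamma=0$ and $\gamma=-\mu$. ∎

Let $K\subset X'$ consist of the following short vectors:

- the vector $0$;
- all elements of the sets $A'_g$;
- all $\pm(\mathbf 1_J+\lambda)$ with $|J|\in\{1,2\}$, $\lambda\in U'_g$ and $J\cap I'_g=\emptyset$.

Since $k'\ge3$, the set $K$ contains every $e_i$ and every $e_i+e_j$. Vectors of the third kind do not lie in $\Lambda'$.

**Lemma 12.** Let $a$, $b$ and $e=a+b$ be edge vectors of $\mathcal T_0$, with $\pi(b)=0$ and $\pi(e)\in K$. Then there is $c\notin\{0,a,b,e\}$ such that $c$ and $e-c$ are admissible, $c-b$ is not admissible, and these three vectors lie over $K$.

*Proof.* We take $c=(0,\mu)$, where $\mu\in A'_g$ and $o(\mu)\xi_g(b)>0$. Then $c$ is admissible, and $c-b$ violates (E3). It remains to choose $g$ and $\mu$. Subtracting $c$ from $e$ does not affect (E1) or (E2), so only (E0) and (E3) need checking.

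If $\pi(e)$ is of the third kind, use its index $g$. Lemma 9(c) gives $\mu$ of the required sign such that $\pi(e)-\mu$ is again of the third kind. Then (E3) is vacuous for $e-c$.

If $\pi(e)\in A'_g$, Lemma 9(c) gives $\mu$ of the required sign such that $\pi(e)-\mu$ lies in $A'_g$ and has the same sign as $\pi(e)$. Then (E3) is unchanged.

If $\pi(e)=0$, note that $a,b$ are independent, because edge vectors are primitive. By (X), some $\xi_g$ gives them opposite signs. One of $a,b$ then has the opposite sign to $e$. In this case the hypotheses are symmetric in $a,b$, and we use the lemma *with the names of $a,b$ chosen* so that this vector is $b$. For any $\mu$ of the required sign, $e-c=(e,-\mu)$ then satisfies (E3).

In all cases $\mu\notin\{0,\pi(e)\}$, so $c\notin\{0,a,b,e\}$. ∎

Thus, when $\pi(e)=0$, the conclusion of Lemma 12 is understood up to exchanging $a$ and $b$.

### 4.4 Proof of Theorem 2

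Let $\mathfrak F$ be the set of periodic triangulations $\mathcal T$ of $M$ with two properties:

1. every edge vector of $\mathcal T$ projects to a short vector;
2. $\mathcal T$ and $\mathcal T_0$ have the same edge vectors over $K$.

Clearly $\mathcal T_0\in\mathfrak F$. Let $\mathcal T\in\mathfrak F$. By property 1, $\pi$ maps simplices of $\mathcal T$ onto Freudenthal simplices.

Suppose $\tau$ is a Freudenthal simplex whose edge vectors lie in $K$. By property 2, every simplex of $\mathcal T$ over $\tau$ is a clique. Both triangulations cover $\pi^{-1}(\operatorname{conv}\tau)$ by subcomplexes. Hence
$$\mathcal T=\mathcal T_0\ \text{ over }\tau.\tag{3}$$

Consider a flip of $\mathcal T$ on $Z_-\sqcup Z_+$.

*The flip preserves property 1.* Suppose not. Then $Z_+=\{u,w\}$ and $h(u)-h(w)\ge2$, where $h=(y_i-y_j)\circ\pi$ for two coordinates $y_i,y_j$. All vertices of $Z_-$ and $L$ are adjacent to both $u$ and $w$. So after a translation $h(u)=1$, $h(w)=-1$, and $h=0$ on $Z_-$ and $L$.

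Let $\tau=\pi(Z_-)$. Since $\pi$ is an open map, the star of $Z_-$ maps onto the star of $\tau$. So the link of $\tau$ has just one vertex with $y_i-y_j=1$, and just one with $y_i-y_j=-1$.

The vertices of $\tau$ are $v,\ v+\mathbf 1_{S_1},\ v+\mathbf 1_{S_1\cup S_2},\dots$ for a cyclically ordered partition $S_1,S_2,\dots$ of $I'$. The indices $i,j$ lie in the same part, say $S_1$. Each $S\subset S_1$ that contains $i$ but not $j$ gives a link vertex $v+\mathbf 1_S$ with $y_i-y_j=1$. Hence $S_1=\{i,j\}$, $\pi(u)=v+e_i$ and $\pi(w)=v+e_j$.

The midpoint of $[u,w]$ lies in the relative interior of $\operatorname{conv}Z_-$. Therefore $\tau=\{v,\,v+e_i+e_j\}$. By (3) and Lemma 10, $Z_-$ is an edge. By (3) and Lemma 11, its link has two vertices with $h=1$. This is a contradiction.

*The flip preserves property 2.* We now know that $\pi(Z_-)$ and $\pi(Z_+)$ are Freudenthal simplices. Their relative interiors meet, so they are equal.

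Suppose the flip adds or removes an edge over $K$. Then (3) applies to this common image. The minimal non-faces of $\mathcal T_0$ have two elements, so $Z_+=\{a,b\}$.

The midpoint of $[a,b]$ lies in the relative interior of one of the faces $Z_-$, $Z_-\cup\{a\}$, $Z_-\cup\{b\}$. By Lemma 10, $Z_-$ must be an edge with the same midpoint. After translating and naming $a,b$ suitably, we have $Z_-=\{0,e\}$, $e=a+b$ and $\pi(b)=0$.

Take $c$ from Lemma 12. By (3), $\{0,e,c\}$ is a face of $\mathcal T$, so $c$ is a vertex of $L$. But $c$ is not adjacent to $b$, by property 2. This is a contradiction.

So $\mathfrak F$ is closed under flips.

*No member of $\mathfrak F$ is Delaunay.* Let $\mathcal P$ be the set of $\mu\in A'_1$ with $o(\mu)\xi_1(\omega)>0$. For $\mu\in\mathcal P$, the vector $(\omega,\mu)$ is an edge vector of every member of $\mathfrak F$.

Suppose a member is Delaunay for a form $Q$. A Delaunay edge is strictly shorter than any other lattice segment with the same midpoint. So the linear function
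$$\mu\mapsto Q(-\omega,\mu)-Q(\omega,\mu)$$
is positive on $\mathcal P$. By Lemma 9(c), every element of $\mathcal P$ is a sum of two elements of $\mathcal P$. This is impossible for an element at which the function is smallest. ∎

## 5. Regular triangulations that are not Delaunay

We prove Theorem 3(a).

**A four-dimensional subdivision.** Let $L$ be the rank 4 lattice of integer $3\times3$ matrices with zero row and column sums. Let $Q_0=\sum x_{ij}^2$.

The hyperplanes $x_{ij}\in\mathbb Z$ cut $L\otimes\mathbb R$ into transportation polytopes $\{k_{ij}\le x_{ij}\le k_{ij}+1\}$, which have integer vertices. The witnesses $\sum(x_{ij}-k_{ij})(x_{ij}-k_{ij}-1)$ show that these are the Delaunay cells of $Q_0$.

After subtracting $(k_{ij})$, the vertices of a four-dimensional cell are the $0/1$ matrices with prescribed row and column sums in $\{1,2\}$. If the total sum is 4 or 5, there are five such matrices, and the cell is a simplex. If it is 3 or 6, the cell is a translate of $P$ or $-P$, where
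$$P=\{\Pi-\mathrm{Id}:\ \Pi\text{ a permutation matrix}\}.$$
The set $P$ is a circuit. Its two parts $P_+$ and $P_-$ come from the even and the odd permutations, and they have the same sum.

**Extension to dimension $n$.** On $L\oplus\mathbb Z^{n-4}$, choose a generic extension $Q$ of $Q_0$ close to $Q_0(x)+|y|^2$. By (1), $P$ and $-P$ remain Delaunay faces.

We claim that every circuit $C$ inside a Delaunay cell of $Q$ is a translate of $\pm P$. The relation $(\lambda_v)$ of $C$ satisfies $\sum\lambda_vQ(v)=0$.

Suppose a linear form $\zeta$ vanishes on $L$ and is nonconstant on $C$. Then $(\lambda_v\zeta(v))$ has sum zero but is not an affine relation. So $\sum\lambda_v\zeta(v)\alpha(v)\ne0$ for some linear form $\alpha$. The quadratic form $\zeta\alpha$ vanishes on $L$. Hence $\sum\lambda_vQ(v)=0$ is a proper condition on the extension $Q$. A generic extension avoids these countably many conditions.

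So $C$ lies in a coset of $L$. Restricting a witness to this coset proves the claim.

**The heights.** Choose a linear form $\ell$ with values $0,3,3$ on $P_+$ and $1,1,4$ on $P_-$. This is possible because the two sums agree. Let $g=\phi\circ\ell$, where $\phi''=\arctan$.

Since $\phi'''>0$, the third forward differences $\Delta^3\phi$ are positive. Hence
$$\delta(t):=\phi(t+4)-2\phi(t+3)+2\phi(t+1)-\phi(t)=\Delta^3\phi(t)+\Delta^3\phi(t+1)>0.$$
For every lattice point $u$,
$$\sum_{v\in P_-}g(u+v)-\sum_{v\in P_+}g(u+v)=\delta(\ell(u))>0,$$
$$\sum_{v\in P_-}g(u-v)-\sum_{v\in P_+}g(u-v)=-\delta(\ell(u)-4)<0.$$

Subdivide each Delaunay cell of $Q$ by the lower hull of the heights $g$. The result depends only on the signs of $g$ on the circuits in the cells. These signs are nonzero and invariant under translation. So we obtain a periodic triangulation $\mathcal T$.

It contains the triangles $P_+$ and $-P_-$. It therefore does not contain $-P_+$, which crosses $-P_-$. Thus $\mathcal T$ is not centrally symmetric, and so it is not Delaunay.

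**Regularity.** Put $f=Q+\epsilon g$. Let $\sigma$ be an $n$-simplex of $\mathcal T$. It lies in a Delaunay cell $D$, with witness $F_D$, and
$$f-f_\sigma=F_D+\epsilon(g-g_\sigma).$$
On $D\setminus\sigma$ this is positive, by the choice of the subdivision.

Fix a vertex $u$ of $\sigma$. At lattice points $x\notin D$ we have
$$F_D(x)\ge c(1+|x-u|^2),\qquad|g(x)-g_\sigma(x)|\le C(1+|x-u|^2).$$
The first bound is (1). The second follows by subtracting the tangent function of $g$ at $u$, since the Hessian of $g$ is bounded. There are finitely many translation classes of simplices, so $c$ and $C$ can be chosen independently of $\sigma$. For $0<\epsilon<c/C$, the function $f$ shows that $\mathcal T$ is regular.

For $n=4$, the classification in [DG] identifies $\mathcal T$ with the red-triangular triangulation. In particular, all four periodic triangulations of $\mathbb Z^4$ are regular. ∎
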